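\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{para}[equation]{}
\newtheorem{remark}[equation]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\N}{\mathbb{Z}_{\ge 0}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iu}{\mathtt{i}}

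\begin{document}

\title{Strong Friedman--Ramanujan property for random hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The expected length distribution of closed geodesics of a given local topological type on a Weil--Petersson random surface of genus $g$ has an expansion in powers of $1/g$. Anantharaman and Monk proved that its coefficients are Friedman--Ramanujan functions in a weak, integrated sense. We prove the strong, pointwise version, with constants independent of the type. We also expand each coefficient, for large length $\ell$, in a convergent series of exponentials with polynomial coefficients. The only growing exponentials are $e^{\ell}, e^{\ell/2}, e^{\ell/3},\dots$, and we identify the largest one that occurs.
\end{abstract}

\section{Overview}
This paper concerns the functions $f_k^\T(\ell)$ which describe, at order $g^{-k}$, the expected number of non-simple closed geodesics of length $\ell$ and local topological type $\T$ on a random hyperbolic surface of large genus $g$. Anantharaman and Monk \cite{AM1} introduced two versions of the \emph{Friedman--Ramanujan property} for a function $f$. Each asks for a polynomial $p$ and an integer $N$ as follows.
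\begin{itemize}
\item[(1)] The weak property:
\[
\int_0^\ell |f(t)-p(t)e^t|\,dt = O\bigl((1+\ell)^N e^{\ell/2}\bigr).
\]
\item[(2)] The strong property:
\[
f(\ell) = p(\ell)e^\ell + O\bigl((1+\ell)^N e^{\ell/2}\bigr) \quad \text{for all $\ell\ge 0$.}
\]
\end{itemize}
The weak property of $f_k^\T$, uniformly in $\T$, is the main technical theorem of \cite{AM2}. It underlies the proof given there that the first positive eigenvalue of the Laplacian tends to $1/4$ in probability. To our knowledge, the strong property has been open for general $\T$. We prove it with the same uniformity, and without using the weak one.

We also describe the remainder. For large $\ell$, the function $f_k^\T$ is a convergent sum of terms $p_\beta(\ell)e^{\beta\ell}$, and every positive exponent $\beta$ is the reciprocal of an integer. The reason is that the trace of a loop is a positive Laurent polynomial in shear coordinates, and the facets of its Newton polytope come from single simple arcs and curves. An arc that meets the loop $q$ times produces the exponent $1/q$. Precise statements are given in Theorems \ref{thm:strong} and \ref{thm:series}; Theorem \ref{thm:several} treats several loops at once.

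\section{Volume functions in a nutshell}
Let $S$ be a compact connected oriented surface with boundary components $\partial_1,\dots,\partial_n$, $n\ge1$, and Euler characteristic $-\chi<0$. By an \emph{arc} we mean an essential simple arc with endpoints on $\partial S$, up to isotopies that may move the endpoints along $\partial S$. A \emph{multicurve} is a finite disjoint union of arcs and of essential non-peripheral simple closed curves; parallel copies are allowed. We write $i(\cdot,\cdot)$ for the geometric intersection number. A loop $c$ \emph{fills} $S$ if $i(\lambda,c)>0$ for every non-empty multicurve $\lambda$. A \emph{non-simple local topological type} $\T=[S,c]$ is the homeomorphism class of a primitive loop $c$ filling such a surface \cite[\S 4]{AM1}.

For a bounded measurable function $F$ with compact support, let $\langle F\rangle^\T_g$ be the expectation of $\sum_\gamma F(\ell(\gamma))$ for the Weil--Petersson probability measure on the moduli space of closed surfaces of genus $g$. Here $\gamma$ runs over the oriented primitive closed geodesics which, together with the subsurface they fill, have type $\T$.

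\begin{para}
Let $\cT$ be the Teichm\"uller space of hyperbolic metrics on $S$ with geodesic boundary of arbitrary lengths $x=(x_1,\dots,x_n)\in(\R_{>0})^n$. We equip it with the measure $d\vol$ given by $dx$ times the Weil--Petersson measure on the fibre over $x$. By \cite[Theorem 5.7]{AM1},
\begin{equation}
\label{eq:integration}
\langle F\rangle_g^\T=\frac{1}{n(\T)}\int_\cT F(\ell_Y(c))\,\frac{x_1\cdots x_n}{V_g}\sum_{\mathfrak R}V_{\mathfrak R}(x)\,d\vol(Y).
\end{equation}
Here $n(\T)$ is a positive integer, $V_g$ is the volume of the moduli space, and $\mathfrak R$ runs over the ways of completing $S$ to a closed surface of genus $g$. The factor $V_{\mathfrak R}(x)\ge0$ is the product of the Weil--Petersson volumes of the added pieces, an annulus joining $\partial_i$ to $\partial_j$ being counted as $\delta(x_i-x_j)/x_i$.
\end{para}

\begin{para}
\label{para:weights}
Let $M$ be a set of disjoint pairs in $\{1,\dots,n\}$, and call an index \emph{free} if it lies in no pair. An \emph{admissible weight} is a product
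\begin{equation}
\label{eq:weight}
\phi=\prod_{i\text{ free}}\phi_i(x_i)\prod_{\{i,j\}\in M}x_i\,\delta(x_i-x_j),\qquad
\phi_i(x)=P_i^+(x)e^{x/2}+P_i^0(x)+P_i^-(x)e^{-x/2},
\end{equation}
where $P_i^\pm,P_i^0$ are polynomials and $\phi_i(0)=0$. Its \emph{degree} is $\sum_i\deg P_i^+$, the sum being over the non-zero $P_i^+$. We write $f_\phi$ for the density of the push-forward of $\phi\,d\vol$ under $Y\mapsto\ell_Y(c)$.

We use the following result of Anantharaman and Monk \cite[Theorem 5.15, Proposition 5.22]{AM1}, \cite{AM0}, in the form recalled in \cite[\S1.3]{AM2}. There are functions $f_k^\T$, equal to zero for $k<\chi$, such that for each $F$ and $K$
\begin{equation}
\label{eq:genus}
\langle F\rangle_g^\T=\sum_{k\le K}g^{-k}\int_0^\infty F(\ell)f_k^\T(\ell)\,d\ell+O(g^{-K-1})\qquad\text{as $g\to\infty$.}
\end{equation}
Moreover, $n(\T)f_k^\T$ is a finite linear combination of functions $f_\phi$ with $\phi$ admissible of degree at most $2k$. The weights and their coefficients depend only on $k$ and $S$.
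\end{para}

\begin{remark}
Friedman--Ramanujan functions are modelled on the Ramanujan functions in Friedman's proof of Alon's conjecture \cite{Friedman}. For graphs the variable is discrete, and the weak and strong properties coincide. For simple geodesics, the strong property of $\ell f_k^\T(\ell)$ follows from \cite{AM0}. The weak property was proved for $\chi=1$ in \cite{AM1} and for all non-simple types in \cite{AM2}, using coordinates on $\cT$ built from the loop; see \cite{Monk} for an exposition. Hide, Macera and Thomas \cite{HMT} obtained the optimal spectral gap with a polynomial rate by a different method. Integrals over non-simple geodesics in fixed genus are studied by Le Guilloux \cite{LG}.
\end{remark}

\section{Friedman--Ramanujan property for non-simple geodesics}
Let $m(c)\ge1$ be the least value of $i(\alpha,c)$ over all arcs $\alpha$, and let $j(c)$ be the number of arcs with $i(\alpha,c)=1$.

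\begin{theorem}
\label{thm:strong}
For every $k$ there are constants $A$ and $N$ with the following property. For every non-simple type $\T=[S,c]$, the density $f_k^\T$ has a continuous representative, and there is a polynomial $p$ of degree less than $2k+j(c)$, with coefficients bounded by $A$, such that
\[
|f_k^\T(\ell)-p(\ell)e^\ell|\le A(1+\ell)^Ne^{\ell/2}\qquad\text{for all $\ell\ge0$.}
\]
If $m(c)\ge2$, then $p=0$ and $|f_k^\T(\ell)|\le A(1+\ell)^Ne^{\ell/m(c)}$.
\end{theorem}

\begin{theorem}
\label{thm:series}
For every $k$ and every non-simple type $\T=[S,c]$, there are an integer $D\ge1$ and polynomials $p_\beta$, of degrees bounded in terms of $k$, such that
\begin{equation}
\label{eq:series}
f_k^\T(\ell)=\sum_{\beta\in\frac1D\Z,\ \beta\le1}p_\beta(\ell)e^{\beta\ell}
\end{equation}
for all sufficiently large $\ell$. The series converges absolutely, can be differentiated termwise, and is an asymptotic expansion as $\ell\to\infty$. Furthermore:
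\begin{itemize}
\item[\rm(a)] if $\beta>0$ and $p_\beta\ne0$, then $\beta=1/q$ for an integer $q\ge m(c)$;
\item[\rm(b)] if $k=\chi$, then $p_{1/m(c)}\neq0$.
\end{itemize}
\end{theorem}

\begin{remark}
The integer $D$ and the range of convergence in Theorem \ref{thm:series} depend on $c$. We claim uniformity in the type only in Theorem \ref{thm:strong}.
\end{remark}

\begin{remark}
We have $j(c)\le2\chi$, so our degree bound implies the bound $\deg p<2k+2\chi$ of \cite{AM2}. Indeed, the arcs in question are disjoint by Proposition \ref{prop:adapted} below. Cut $S$ along them. A piece $S'$ has an even number $2n'$ of sides coming from the arcs, and $\chi=\sum(n'-e(S'))$, where $e$ is the Euler characteristic. A disc has $n'\ge2$ because no two of the arcs are parallel. Hence $\chi\ge\frac12\sum n'=\frac12j(c)$.
\end{remark}

\begin{corollary}
For every non-simple type,
\[
\lim_{\ell\to\infty}\frac{\log f_\chi^\T(\ell)}{\ell}=\frac1{m(c)}.
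\]
Some $f_k^\T$ has a non-zero principal term $p(\ell)e^\ell$ if and only if some arc meets $c$ exactly once.
\end{corollary}

\begin{example}
Let $S$ be a pair of pants, and let $a,b$ be loops around $\partial_1,\partial_2$ such that $ab$ is peripheral. The loop $a^2b^{-2}$ has $m(c)=2$, so the exponent $1/2$ in Theorem \ref{thm:strong} cannot be lowered.

Next take $c=a^qb^{-1}$ with $q\ge3$. With $y_i=\cosh(x_i/2)$ and $U_q$ the Chebyshev polynomial of the second kind, we have $\cosh(\ell/2)=U_q(y_1)y_2+U_{q-1}(y_1)y_3$. For $\phi=\prod_i\sinh(x_i/2)$, the mass of $\{\cosh(\ell/2)\le s\}$ is, for large $s$,
\[
V(s)=4\int_1^{y(s)}\frac{(s-U_q(y)-U_{q-1}(y))^2}{U_q(y)U_{q-1}(y)}\,dy,\qquad (U_q+U_{q-1})(y(s))=s.
\]
The derivative $V'''(s)=8y'(s)/(U_qU_{q-1})(y(s))$ is asymptotic to a positive multiple of $s^{2/q-3}$. Thus $V$ is a quadratic polynomial plus a term of exact order $s^{2/q}$, and both $e^\ell$ and $e^{\ell/q}$ occur in $f_\phi$. They correspond to the arcs joining $\partial_3$ to $\partial_2$ and to $\partial_1$, which meet $c$ once and $q$ times.
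\end{example}

\section{Traces as Laurent polynomials}

\begin{para}
\label{para:shear}
Let $\Delta$ be an ideal triangulation of the interior of $S$, the $\partial_i$ being viewed as punctures. Its edge set $E$ has $3\chi$ elements. An ideal hyperbolic triangle consists of a central region, bounded by three mutually tangent horocyclic arcs of length one, and three corners foliated by shorter horocyclic arcs. The \emph{height} of such an arc is its distance from the central region. The central region touches each side at one point, its \emph{midpoint}.

Given $z\in\R^E$, glue ideal triangles according to $\Delta$ so that, for a path crossing an edge $e$, the midpoint of the triangle ahead lies at signed distance $z_e$ to the left of the midpoint of the triangle behind. Call the result $Y_z$. A path \emph{turns right} in a triangle if the vertex it cuts off lies on its right. Suppose that a horocyclic arc of height $t$ turns right and reaches $e$. Then its continuation turns right again if $t+z_e>0$, in which case it has height $t+z_e$, and it turns left if $t+z_e<0$.

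Let $x_i(z)$ be the sum of the $z_e$ over all ends of edges at $\partial_i$, and put
\[
\cC=\{z\in\R^E: x_1(z)\ge0,\dots,x_n(z)\ge0\}.
\]
We use three standard facts about these shear coordinates \cite{Thurston,Fock,FG}.
\begin{itemize}
\item[(i)] Completing $Y_z$ identifies the interior of $\cC$ with $\cT$, and $x_i(z)$ is the length of $\partial_i$. The subspace $\{x=0\}$ is identified with the Teichm\"uller space of cusped metrics.
\item[(ii)] The Weil--Petersson Poisson bracket has constant coefficients in $z$; see \cite[Theorem 2.5]{CP} and \cite{Chekhov}. Therefore $d\vol$ is a constant multiple of Lebesgue measure.
\item[(iii)] For $v\in\cC\cap\Z^E$, the horocyclic arcs on $Y_v$ with heights in $\N+\frac12$ join up to form disjoint simple curves. Discard those that encircle a puncture. Finitely many remain, and each is closed or spirals into punctures at both ends, turning right. Viewing the latter as arcs, we get a multicurve $\lambda_v$. The map $v\mapsto\lambda_v$ is a bijection onto the set of multicurves, its inverse sends disjoint unions to sums, and $x_i(v)$ is the number of endpoints of $\lambda_v$ on $\partial_i$ \cite[\S3.1]{FG}.
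\end{itemize}
\end{para}

\begin{para}
\label{para:states}
Let $\gamma$ be an essential non-peripheral loop which crosses the edges $e_1,\dots,e_\mu$ in cyclic order, without backtracking. Each edge $e$ occurs $i(e,\gamma)$ times in this list. Put $X_l=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ if $\gamma$ turns left after $e_l$, and $X_l=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ if it turns right. Both turns occur. Developing the triangles along $\gamma$ gives the usual formula \cite{Fock} for its length $\ell_\gamma(z)$:
\[
W_\gamma(z):=2\cosh\frac{\ell_\gamma(z)}2=\tr\prod_{l=1}^\mu\begin{pmatrix}e^{z_{e_l}/2}&0\\0&e^{-z_{e_l}/2}\end{pmatrix}X_l.
\]
On the cycle $\Z/\mu\Z$, draw an arrow $l\to l+1$ if $\gamma$ turns right after $e_l$, and an arrow $l+1\to l$ otherwise. A \emph{state} is a map $\sigma\colon\Z/\mu\Z\to\{\pm1\}$ such that no arrow leads from a $+1$ to a $-1$. Expanding the trace, we obtain
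\begin{equation}
\label{eq:states}
W_\gamma(z)=\sum_{\text{states }\sigma}e^{a_\sigma(z)},\qquad a_\sigma(z)=\frac12\sum_l\sigma_lz_{e_l}.
\end{equation}
Differences of the linear forms $a_\sigma$ take integer values on $\Z^E$. Let $h_\gamma=\max_\sigma a_\sigma$ be the support function of the Newton polytope of $W_\gamma$. Then $h_\gamma\le\log W_\gamma$, and $\ell_\gamma-2h_\gamma$ is bounded for fixed $\gamma$.
\end{para}

The next statement is a form of the known comparison between length and the horocyclic foliation; we include the proof.

\begin{proposition}[cf.~\cite{Papadopoulos,FG}]
\label{prop:tropical}
For $v\in\cC\cap\Z^E$ we have $2h_\gamma(v)=i(\lambda_v,\gamma)$. In particular, $h_\gamma$ is additive over the components of a multicurve. If $\gamma$ fills $S$, then $h_\gamma>0$ on $\cC\setminus\{0\}$.
\end{proposition}
\begin{proof}
On $Y_{tv}$, $t>0$, let $\eta$ be the distance from the height to $t\Z$, extended by zero to the central regions. This is a well-defined $1$-Lipschitz function. The set $\{\eta>0\}$ is a disjoint union of bands of width $t$, whose core curves are the components of $\lambda_v$ and the discarded peripheral circles. A path that traverses a band has length at least $t$, and a path that leaves a band by the side it entered can be pushed off the core. Hence $\ell_\gamma(tv)\ge t\,i(\lambda_v,\gamma)$.

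Conversely, take a representative of $\gamma$ which meets $\lambda_v$ minimally and avoids the peripheral circles. Deform it into a concatenation of $i(\lambda_v,\gamma)$ segments of edges, each traversing a band, and of horocyclic arcs in $\{\eta=0\}$. The same combinatorial path can be used for every $t$, and each horocyclic arc has length at most one. Hence $\ell_\gamma(tv)\le t\,i(\lambda_v,\gamma)+O(1)$. Divide by $t$ and let $t\to\infty$.

If $\gamma$ fills, the rational polyhedral cone $\cC\cap\{h_\gamma\le0\}$ contains no non-zero integer point, so it is $\{0\}$.
\end{proof}

We now fix a primitive filling loop $c$ and write $W,h,\ell$ for $W_c,h_c,\ell_c$. As $c$ is not simple, $\ell\ge1$ on $\cC$ \cite[\S4.2]{Buser}. The notation $f\lesssim f'$ will mean $f\le Af'$ with a constant $A$ that may depend on $S$ and on the weight $\phi$, but not on $c$.

\begin{proposition}
\label{prop:adapted}
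We can choose $\Delta$ so that every arc $\alpha$ with $i(\alpha,c)=1$ is an edge of $\Delta$, and $|z|\lesssim h(z)$ on $\cC$.
\end{proposition}
\begin{proof}
Call a graph $G\subset S$ a \emph{spine} if its complement is a union of collars of the $\partial_i$. Up to homeomorphisms of $S$ there are finitely many spines with all valences at least three. For each of these models, fix an ideal triangulation containing the arcs dual to its edges, and a loop $\gamma_G$ in $G$ which fills $S$.

Realize $c$ as a geodesic for some metric in $\cT$. Its image is a graph whose complement consists of discs and collars. As long as there is a disc, delete an edge which separates it from a different region. Then remove leaves and forget bivalent vertices. We obtain a spine $G$ contained in the image of $c$, and we take $\Delta$ and $\gamma_G$ from its model.

A geodesic representative of a connected multicurve $\lambda$ meets $c$ minimally. After a small perturbation it avoids the multiple points of $c$, and so meets $G$ at most $i(\lambda,c)$ times. An arc cannot avoid $G$. Thus an arc with $i(\alpha,c)=1$ meets $G$ once, and is dual to an edge of $G$. We also get $i(\lambda,\gamma_G)\lesssim i(\lambda,c)$. By Proposition \ref{prop:tropical}, homogeneity and continuity, $|z|\lesssim h_{\gamma_G}(z)\lesssim h(z)$ on $\cC$.
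\end{proof}

\begin{para}
We use this triangulation in Sections \ref{sec:parts} and \ref{sec:Laplace}. For an admissible weight $\phi$, put
\[
\cC_M=\{z\in\cC: x_i(z)=x_j(z)\text{ for all }\{i,j\}\in M\},\qquad d=\dim\cC_M=3\chi-|M|\ge2.
\]
We regard $\phi$, with the Dirac masses removed, as a function on $\cC_M$. By \ref{para:shear}(ii),
\begin{equation}
\label{eq:flat}
\int_0^\infty F(t)f_\phi(t)\,dt=\int_{\cC_M}F(\ell(z))\phi(z)\,dz
\end{equation}
for a Lebesgue measure $dz$ on the span of $\cC_M$. Its normalization depends only on $M$ and on the model of $\Delta$.
\end{para}

\section{Integration by parts and a proof of Theorem \ref{thm:strong}}
\label{sec:parts}
In this section we replace the length by
\[
u=2\log W=\ell+2\log(1+e^{-\ell}).
\]
By \eqref{eq:states}, $u$ is convex. We have $u\ge1$ and $|z|\lesssim 2h\le u$ on $\cC$. Let $u_0$ be the minimum of $u$ on $\{x=0\}$, attained at $z_0$. The following is a quantitative version of the fact that lengths can be decreased by shrinking the boundary \cite{Parlier}.

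\begin{proposition}
\label{prop:Schwarz}
On $\cC$ we have $\min(x_1,1)^2\lesssim u-u_0$.
\end{proposition}
\begin{proof}
By continuity, and by convexity along rays from $z_0$, we may assume that $z$ is interior and $x_1\le1$. Let $\rho$ be the distance from the geodesic $c$ to $\partial_1$. The open $\rho$-neighbourhood of $\partial_1$ contains no arc, since $c$ fills. It is therefore an embedded collar, and comparing areas gives $x_1\sinh\rho\le2\pi\chi$.

Attach funnels to $Y_z$ to get a complete surface. Glue a punctured disc conformally to each of its ideal boundary circles, to get a cusped surface $Y'$. The inclusion lifts to a holomorphic self-map $\Phi$ of the unit disc with $\Phi\circ\tau=\tau'\circ\Phi$, where $\tau$ is the translation of length $x_1$ along a lift of $\partial_1$ and $\tau'$ is parabolic.

Some subarc of $c$ of length one lifts to within distance $\rho+1$ of the axis of $\tau$. Let $\zeta$ be a point of this lift. For $j=1,2$, let $\delta_j$ be the distance from $\zeta$ to $\tau^j\zeta$, let $\delta_j'$ be the distance between their images under $\Phi$, and put $s_j=\sinh(\delta_j/2)$, $s_j'=\sinh(\delta_j'/2)$. Then
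\[
s_2\le\sinh(x_1)\cosh(\rho+1)\lesssim1,\qquad s_2=2\cosh(x_1/2)\,s_1,\qquad s_2'=2s_1'.
\]
The Schwarz lemma gives $s_1'\le s_1$, so $s_2'\le s_2/\cosh(x_1/2)$. Normalize so that $\zeta=\Phi(\zeta)=0$, write $\Phi(w)=w\Psi(w)$ with $|\Psi|\le1$, and put $w=\tau^2\zeta$. Then
\[
1-|\Psi(w)|^2=1-\frac{\tanh^2(\delta_2'/2)}{\tanh^2(\delta_2/2)}=\frac{s_2^2-s_2'^2}{s_2^2(1+s_2'^2)}\ge\frac{\tanh^2(x_1/2)}{1+s_2^2}\gtrsim x_1^2.
\]
After a rotation we may assume $\Psi(0)\ge0$. Harnack's inequality for $1-\Re\Psi$ gives
\[
1-|\Phi'(0)|\ge e^{-\delta_2}(1-|\Psi(w)|)\gtrsim x_1^2.
\]
So the inclusion into $Y'$ shortens our subarc by $\gtrsim x_1^2$, and it does not lengthen the rest of $c$. Hence $\ell(z)-\ell_{Y'}(c)\gtrsim x_1^2$. The claim follows because $Y'$ is a point of $\{x=0\}$ and $du/d\ell\ge\tanh\frac12$.
\end{proof}

\begin{proposition}
\label{prop:density}
Let $H$ be a continuous function on $\cC_M$ with $|H|\le x_1G(u)$, where $G\ge0$ is continuous. Then the push-forward of $H\,dz$ under $u$ has a continuous density $[H]$, vanishing for $t\le u_0$, and
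\[
|[H](t)|\lesssim t^{d+1}G(t)\qquad(t\ge0).
\]
\end{proposition}
\begin{proof}
We have $\cC_M=z_0+\cC_M$. Write $z=z_0+r\omega$ with $\omega$ a unit vector in $\cC_M$. The derivative $\partial_r^2u$ is twice the variance of $a_\sigma(\omega)$ for a probability measure which charges every state. The two constant states give opposite values of $a_\sigma(\omega)$, and $h(\omega)>0$, so this variance is positive. Since $u\ge u_0$ on $\cC$, the equation $u=t$ has a unique solution $r=r(t,\omega)$ for each $t>u_0$, and
\[
[H](t)=\int H(z_0+r\omega)\frac{r^{d-1}}{\partial_ru}\,d\omega.
\]
This is continuous for $t>u_0$. It tends to zero as $t\to u_0$, because $r/\partial_ru$ stays bounded, $d\ge2$ and $H(z_0)=0$.

Convexity gives $r\,\partial_ru\ge t-u_0$. As $x_1(z_0+r\omega)=rx_1(\omega)$, we get
\[
|[H](t)|\le\frac{G(t)}{t-u_0}\int x_1(\omega)r^{d+1}\,d\omega=\frac{(d+1)G(t)}{t-u_0}\int_{\cC_M\cap\{u\le t\}}x_1\,dz.
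\]
On the last domain we have $|z|\lesssim t$, and hence $x_1^2\lesssim t^2(t-u_0)$ by Proposition \ref{prop:Schwarz}. Its slices with $x_1$ constant have volume $\lesssim t^{d-1}$. The integral is therefore $\lesssim t^{d+1}(t-u_0)$.
\end{proof}

\begin{para}
\label{para:w}
Let $J\subset E$ be the set of arcs with $i(\alpha,c)=1$. For $\alpha\in J$, consider the two paths which leave $\alpha$, one on each side, and always turn right. Let $\pi_j(z)$ and $\pi_j'(z)$ be the sums of the $z_e$ over the first $j$ edges that they cross, with $\pi_0=\pi_0'=0$. For $z\in\cC$ put
\[
w_\alpha(z)=\max\Bigl(0,\ z_\alpha+\min_{j\ge0}\pi_j(z)+\min_{j\ge0}\pi_j'(z)\Bigr).
\]
Each path circles an end of $\alpha$, and a full turn adds some $x_i(z)\ge0$ to the sum. So the minima are attained during the first turn, and $w_\alpha$ is continuous and homogeneous.

For $v\in\cC\cap\Z^E$, \emph{the number of copies of $\alpha$ in $\lambda_v$ is $w_\alpha(v)$}. To see this, note that such a copy is a curve which crosses the edge $\alpha$ and from there turns right forever in both directions. Its heights on the two sides of this crossing are $t$ and $v_\alpha-t$ for some $t\in\Z+\frac12$. By \ref{para:shear}, it keeps turning right exactly when $t+\pi_j(v)>0$ and $v_\alpha-t+\pi_j'(v)>0$ for all $j\ge0$. There are $w_\alpha(v)$ such values of $t$.

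For a set $B$ of free indices, put $b=\frac12\sum_{i\in B}x_i$, and let $J_B$ be the set of $\alpha\in J$ with both ends on $\bigcup_{i\in B}\partial_i$. On $\cC$ we have
\begin{equation}
\label{eq:three}
b\le h+\frac12\sum_{\alpha\in J_B}w_\alpha,\qquad
\frac12\sum_{i=1}^nx_i\le\frac{2h}{m(c)},\qquad
w_\alpha\le x_i\ \text{ if $\alpha$ ends on $\partial_i$.}
\end{equation}
It suffices to check these at integer points. There all terms are additive over the components of $\lambda_v$, so we may take $\lambda_v$ connected. The last two inequalities are then clear. For the first, we have $b\in\{0,\frac12,1\}$ and $h\in\{\frac12,1,\frac32,\dots\}$, so $b>h$ only if $\lambda_v\in J_B$. In that case equality holds.
\end{para}

Give a state $\sigma$ of $c$ the probability $e^{a_\sigma(z)}/W(z)$. Each $\alpha\in J$ occurs at exactly one position of the cycle, which we also call $\alpha$. For $I\subset J$, let $\eps_I(z)$ be the probability that $\sigma_\alpha=-1$ for all $\alpha\in I$. Writing $\partial_\alpha=\partial/\partial z_\alpha$ and $\eps_\alpha=\eps_{\{\alpha\}}$, we get from \eqref{eq:states}
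\begin{equation}
\label{eq:derivatives}
\partial_\alpha u=1-2\eps_\alpha,\qquad\partial_\alpha\eps_I=\eps_I\eps_\alpha-\eps_{I\cup\{\alpha\}}\qquad(\alpha\in J).
\end{equation}

\begin{proposition}
\label{prop:eps}
On $\cC$ we have $\eps_I\lesssim\exp(-\sum_{\alpha\in I}w_\alpha)$.
\end{proposition}
\begin{proof}
Let $I\neq\emptyset$. The arrows of \ref{para:states} contain no directed cycle, because both turns occur. Choose $\alpha\in I$ from which no other element of $I$ can be reached along arrows. By induction it is enough to show that
\[
\eps_I\le(2|E|)^2e^{-w_\alpha}\eps_{I\setminus\{\alpha\}}.
\]
This is trivial if $w_\alpha(z)=0$, so assume $w_\alpha(z)>0$.

Let $\sigma$ be a state equal to $-1$ on $I$. Change $\sigma_\alpha$ to $+1$. Then move forward along the cycle, changing each sign to $+1$, for as long as the next sign is $-1$ and the arrow points towards it. Do the same backward from $\alpha$. Say that $j$ signs are changed going forward and $j'$ going backward. The result $\tilde\sigma$ is a state, and it equals $-1$ on $I\setminus\{\alpha\}$ by the choice of $\alpha$.

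Following an arrow means turning right in the direction of travel. Hence
\[
a_{\tilde\sigma}(z)-a_\sigma(z)=z_\alpha+\pi_j(z)+\pi_{j'}'(z)\ge w_\alpha(z),
\]
with the two sides of $\alpha$ suitably labelled. A path that keeps turning right meets $\alpha$ again within $2|E|$ crossings. Since $\alpha$ occupies only one position of the cycle, $j,j'<2|E|$. Finally, $\sigma$ is determined by $(\tilde\sigma,j,j')$. Summing over $\sigma$ proves the inequality.
\end{proof}

\begin{remark}
The operator $\cL$ below, and its use through integration by parts, come from Anantharaman and Monk \cite{AM1,AM2}. The case $m(c)\ge2$ is close to their treatment of double-filling loops. Propositions \ref{prop:density} and \ref{prop:eps} allow us to treat all loops together and to obtain pointwise bounds.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Only finitely many surfaces have $\chi\le k$. By \ref{para:weights}, it suffices to treat $f_\phi$ for one admissible weight of degree at most $2k$, with constants independent of $c$. By \eqref{eq:flat},
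\begin{equation}
\label{eq:change}
f_\phi(\ell)=[\phi]\bigl(\ell+2\log(1+e^{-\ell})\bigr)\tanh(\ell/2).
\end{equation}
The second inequality of \eqref{eq:three} gives $|\phi|\lesssim x_1u^Ne^{u/m(c)}$, where $N$ denotes an exponent independent of $c$. Proposition \ref{prop:density} now gives the continuity and the last assertion of the theorem.

Call a function on $[0,\infty)$ \emph{small} if its absolute value is $\lesssim(1+t)^Ne^{t/2}$ for some such $N$. Put $\cP f(t)=\int_0^tf$ and $\cL=1-\cP$. These operators commute and preserve smallness. We claim that
\begin{equation}
\label{eq:claim}
\cL^K[\phi]\text{ is small for }K=2k+|J|.
\end{equation}

Fix a smooth function $\theta$ with $\theta(x)=0$ for $x\le1$ and $\theta(x)=1$ for $x\ge2$. Write $\phi_i=\theta P_i^+e^{x/2}+\psi_i$, so that $|\psi_i(x)|\lesssim x(1+x)^N$. Multiplying out, we express $\phi$ as a sum, over sets $B$ of free indices, of functions
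\[
e^b\,\psi\prod_{i\in B}P_i^+(x_i)\theta(x_i),\qquad
\psi=\prod_{i\text{ free},\,i\notin B}\psi_i(x_i)\prod_{\{i,j\}\in M}x_i.
\]
Fix $B$. By a \emph{term} we mean a function
\[
H=e^b\,\psi\,P\prod_{i\in B}\theta^{(\nu_i)}(x_i)\cdot\eps_{I_1}\cdots\eps_{I_r},
\]
where $P$ is a non-zero polynomial in $(x_i)_{i\in B}$ and $I_1,\dots,I_r\subset J_B$. An arc $\alpha\in J_B$ is \emph{marked} in $H$ if it lies in some $I_l$, or if it ends on some $\partial_i$ with $\nu_i\ge1$. The \emph{rank} of $H$ is $\deg P$ plus the number of unmarked arcs. The terms of $\phi$ have rank at most $K$. We show by induction on the rank that $\cL^{K'}[H]$ is small whenever $\operatorname{rank}H\le K'\le K$. The polynomials, derivatives of $\theta$ and numerical coefficients that occur in this induction belong to a finite list independent of $c$.

Suppose first that all arcs of $J_B$ are marked. If $\alpha$ ends on $\partial_i$ and $\nu_i\ge1$, then $w_\alpha\le x_i\le2$ on the support of $H$. Proposition \ref{prop:eps} applies to the remaining arcs. Together with \eqref{eq:three} and $h\le u/2$, this gives
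\[
|H|\lesssim x_1u^N\exp\Bigl(b-\sum_{\alpha\in J_B}w_\alpha\Bigr)\le x_1u^Ne^{u/2}.
\]
The factor $x_1$ comes from $\theta^{(\nu_1)}$ if $1\in B$, and from $\psi$ otherwise. By Proposition \ref{prop:density}, $[H]$ is small, and so is $\cL^{K'}[H]$.

Suppose now that $\alpha\in J_B$ is unmarked. The vector field $\partial_\alpha$ changes only those $x_i$ on which $\alpha$ ends. Hence it is tangent to the span of $\cC_M$, the function $\psi$ is constant along it, and $\partial_\alpha b=1$. Each of its lines that meets $\cC_M$ does so in a half-line, near whose endpoint $H$ vanishes. For $F$ continuous with compact support, integration by parts therefore gives
\[
\int_{\cC_M}F(u)\,(\partial_\alpha u)\,H\,dz=\int_{\cC_M}\Bigl(\int_u^\infty F\Bigr)\,\partial_\alpha H\,dz.
\]
This says that $[(\partial_\alpha u)H]=\cP[\partial_\alpha H]$. By \eqref{eq:derivatives},
\[
\cL[H]=[2\eps_\alpha H]+\cP[(\partial_\alpha-1)H].
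\]
In $\eps_\alpha H$ the arc $\alpha$ is marked. In $(\partial_\alpha-1)H=e^b\partial_\alpha(e^{-b}H)$, the derivative either lowers the degree of $P$ or marks $\alpha$, again by \eqref{eq:derivatives}. Arcs that were marked remain so. Both functions are thus sums of terms of smaller rank. This completes the induction and proves \eqref{eq:claim}.

The inverse of $\cL$ is given by $\cL^{-1}f(t)=f(t)+\int_0^te^{t-s}f(s)\,ds$. It sends $p(t)e^t$ to $(p+\cP p)(t)e^t$. If $f$ is small, then
\[
\cL^{-1}f(t)=e^t\int_0^\infty e^{-s}f(s)\,ds+\Bigl(f(t)-\int_t^\infty e^{t-s}f(s)\,ds\Bigr)
\]
is a uniformly bounded multiple of $e^t$ plus a small function. Applying $\cL^{-1}$ $K$ times, we find that $[\phi](t)-p(t)e^t$ is small for a polynomial $p$ of degree less than $K$ whose coefficients are $\lesssim1$ in absolute value. The substitution \eqref{eq:change} preserves smallness and changes $p(t)e^t$ into $p(\ell)e^\ell+O((1+\ell)^K)$. The theorem follows.
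\end{proof}

\section{Laplace transformation and a proof of Theorem \ref{thm:series}}
\label{sec:Laplace}
For an admissible weight $\phi$, consider the Laplace transform
\[
Z(s)=\int_0^\infty e^{-st}f_\phi(t)\,dt=\int_{\cC_M}e^{-s\ell(z)}\phi(z)\,dz\qquad(\Re s>1).
\]
It is known that the poles of such integrals are governed by the normal fan of the Newton polytope \cite{NP,BFP}. We first find the rays of this fan in $\cC_M$.

\begin{proposition}
\label{prop:rays}
The cone $\cC_M$ is a finite union of $d$-dimensional simplicial cones with disjoint interiors, on each of which $h$ equals one of the forms $a_\sigma$. Each of them is generated by integer vectors $v$ with
\[
\sum_{i\ \mathrm{free}}x_i(v)\in\{0,2\}.
\]
\end{proposition}
\begin{proof}
The distinct $d$-dimensional cones among $\cC_M\cap\{h=a_\sigma\}$ cover $\cC_M$ and have disjoint interiors. They are rational, and they contain no line because $h>0$ on $\cC\setminus\{0\}$. They can be triangulated without adding rays. So it suffices to find a suitable generator for each extreme ray of such a cone.

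Let $v\ne0$ be an integer vector on the ray. For each $\{i,j\}\in M$, the multicurve $\lambda_v$ has equally many endpoints on $\partial_i$ and on $\partial_j$. Pair them in any way. This groups the components of $\lambda_v$ into chains, each of which either closes up or has two endpoints on free boundary components. Let $v^1,\dots,v^r$ be the vectors of these chains. They are non-zero and lie in $\cC_M$. By \ref{para:shear}(iii) and Proposition \ref{prop:tropical},
\[
v=\sum_lv^l,\qquad\sum_la_\sigma(v^l)=h(v)=\sum_lh(v^l).
\]
Since $a_\sigma\le h$, every $v^l$ lies in $\cC_M\cap\{h=a_\sigma\}$. The ray is extreme, so $v^1$ generates it.
\end{proof}

\begin{remark}
When $M=\emptyset$, the proof shows that the rays correspond to connected multicurves. A related statement for $F$-polynomials of quiver representations, in which facet normals are indecomposable, is due to Fei \cite{Fei}.
\end{remark}

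\begin{proposition}
\label{prop:poles}
The function $Z$ extends meromorphically to $\C$. Its poles lie in $\Lambda=\frac1D\Z\cap(-\infty,1]$ for some integer $D\ge1$, and their orders are bounded in terms of $S$ and $\phi$. Every positive pole equals $1/q$ for an integer $q\ge m(c)$. For some $A$, we have $Z(s)=O(e^{A|s|})$ at distance at least $1/(2D)$ from $\Lambda$.
\end{proposition}
\begin{proof}
Take one of the simplicial cones, with generators $v_1,\dots,v_d$ and with $h=a_\sigma$ on it. Put $z=\sum_jt_jv_j$, $y_j=e^{-t_j}$ and $m_j=2h(v_j)=i(\lambda_{v_j},c)\ge1$. By \eqref{eq:states},
\[
W=\exp\Bigl(\frac12\sum_jm_jt_j\Bigr)Q(y),\qquad Q(y)=\sum_{\sigma'}\prod_jy_j^{(a_\sigma-a_{\sigma'})(v_j)}.
\]
The exponents are non-negative integers, so $Q$ is a polynomial, and $Q\ge1$ on $[0,1]^d$. Since $\ell\ge1$, the function $W^{-2}=Q^{-2}\prod_jy_j^{m_j}$ is less than $1/4$ on this closed cube. Hence
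\begin{equation}
\label{eq:G}
\ell=\sum_jm_jt_j+G(y),\qquad G=2\log Q+2\log\frac{1+\sqrt{1-4W^{-2}}}2,
\end{equation}
with $G$ holomorphic near $[0,1]^d$.

The weight $\phi$ is a sum of polynomials times exponentials $\exp(\sum_{i\text{ free}}b_ix_i)$ with $b_i\in\{0,\pm\frac12\}$. So $Z$ is a finite linear combination of integrals
\begin{equation}
\label{eq:sector}
\int_{[0,\infty)^d}e^{-sG(y)}\prod_jt_j^{\kappa_j}e^{-(m_js-\beta_j)t_j}\,dt,\qquad\beta_j=\sum_{i\text{ free}}b_ix_i(v_j).
\end{equation}
By Proposition \ref{prop:rays}, $\beta_j\in\{0,\pm\frac12,\pm1\}$. If $\beta_j>0$, then $\lambda_{v_j}$ contains an arc, and so $m_j\ge m(c)$.

Choose $\rho\in(0,1)$ such that $G$ is holomorphic and bounded by $A_0$ on the $3\rho$-neighbourhood of the cube in the maximum norm, and put $t_*=-\log\rho$. Split the domain of \eqref{eq:sector} according to the set $U$ of indices with $t_j>t_*$. On each piece, expand $e^{-sG}$ in powers of $(y_j)_{j\in U}$. The coefficient of $y^\nu$, $\nu\in\N^U$, is entire in $s$, and Cauchy's estimate bounds it by $e^{A_0|s|}(2\rho)^{-|\nu|}$. For $j\in U$ we integrate termwise, using
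\[
\int_{t_*}^\infty t^\kappa e^{-\omega t}\,dt=e^{-\omega t_*}\sum_{l=0}^\kappa\frac{\kappa!}{(\kappa-l)!}\,\frac{t_*^{\kappa-l}}{\omega^{l+1}},\qquad\omega=m_js-\beta_j+\nu_j.
\]
The factor $e^{-\omega t_*}$ contains $\rho^{\nu_j}$, and the variables with $j\notin U$ range over a compact set. Wherever all the $\omega$ are bounded away from zero, the resulting series is therefore dominated by a constant times $e^{A|s|}\sum_\nu2^{-|\nu|}$.

This gives the continuation and the growth bound. The poles have order at most $\sum_j(\kappa_j+1)$ and lie at the points $s=(\beta_j-\nu_j)/m_j$. Such a point is positive only if $\nu_j=0$ and $\beta_j\in\{\frac12,1\}$, and then it equals $1/(2m_j)$ or $1/m_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:series}]
The function $Z$ is bounded on $\Re s=2$. By Proposition \ref{prop:poles}, $e^{As}Z(s)$ is bounded on the sides of the two quadrants $\{\Re s\le2,\ \pm\Im s\ge1\}$ and grows at most exponentially inside them. It is bounded there by the Phragm\'en--Lindel\"of theorem. Using Proposition \ref{prop:poles} again in the strip between the quadrants, we obtain
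\begin{equation}
\label{eq:left}
Z(s)=O(e^{-A\Re s})\qquad\text{for $\Re s\le2$, $\operatorname{dist}(s,\Lambda)\ge1/(2D)$.}
\end{equation}
For $\beta\in\Lambda$ define $p_\beta(\ell)e^{\beta\ell}=\operatorname{Res}_{s=\beta}Z(s)e^{s\ell}$. The $p_\beta$ are polynomials of bounded degree, and their coefficients are $O(e^{-A\beta})$ by \eqref{eq:left} and Cauchy's formula. Hence $\sum_\beta p_\beta(\ell)e^{\beta\ell}$ converges absolutely and locally uniformly for $\Re\ell>A$. It can be differentiated termwise, and it is an asymptotic expansion of its sum as $\ell\to+\infty$.

Let $F$ be smooth with compact support in $(A+1,\infty)$, and put $\widehat F(s)=\int F(\ell)e^{s\ell}\,d\ell$. Fourier inversion gives
\[
\int F(\ell)f_\phi(\ell)\,d\ell=\frac1{2\pi\iu}\int_{\Re s=2}Z(s)\widehat F(s)\,ds.
\]
For $\Re s\le2$ we have $\widehat F(s)=O((1+|s|)^{-2}e^{(A+1)\Re s})$. Move the contour to the line $\Re s=-(r+\frac12)/D$, $r\in\N$. By \eqref{eq:left}, the new integral tends to zero as $r\to\infty$. Thus $f_\phi$ and the sum of the series agree as distributions on $(A+1,\infty)$, and hence pointwise by continuity. Taking the linear combination of \ref{para:weights} proves \eqref{eq:series}, and (a) follows from Proposition \ref{prop:poles}.

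For (b), let $F\ge0$, and keep in \eqref{eq:integration} only the completion of $S$ by a single connected piece. Its genus $g'$ satisfies $2g'+n=2g-\chi$. The volume asymptotics of Mirzakhani \cite{Mirzakhani} and Mirzakhani--Petri \cite[Proposition 3.1]{MP} give
\[
\frac{V_{g',n}(0)}{V_g}\sim(8\pi^2g)^{-\chi},\qquad
\frac{V_{g',n}(x)}{V_{g',n}(0)}\longrightarrow\prod_i\frac{\sinh(x_i/2)}{x_i/2}
\]
as $g\to\infty$. By \eqref{eq:genus} and Fatou's lemma, $f_\chi^\T$ is at least a positive multiple of $f_\phi$ for $\phi=\prod_i\sinh(x_i/2)$.

Let $v$ be the vector of an arc that meets $c$ exactly $m(c)$ times. For $t\ge0$ and $z$ in a fixed closed ball in the interior of $\cC$, we have
\[
\ell(z+tv)\le m(c)\,t+O(1),\qquad\phi(z+tv)\ge e^t\phi(z).
\]
Hence $\int_0^\ell f_\chi^\T$ is at least a positive multiple of $e^{\ell/m(c)}$ for large $\ell$. In view of (a), this forces $p_{1/m(c)}\ne0$.
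\end{proof}

\section{Generalization to several loops}
The argument of Section \ref{sec:Laplace} also applies to the joint distribution of the lengths of several loops. It gives the following analogue of the Friedman--Ramanujan property for the joint Laplace transform.

\begin{theorem}
\label{thm:several}
Let $c_1,\dots,c_r$ be primitive non-simple loops on $S$ such that $\sum_li(\lambda,c_l)>0$ for every non-empty multicurve $\lambda$, and let $\phi$ be an admissible weight. Then
\[
Z(s_1,\dots,s_r)=\int_\cT\exp\Bigl(-\sum_ls_l\,\ell_Y(c_l)\Bigr)\phi\,d\vol(Y)\qquad(\Re s_l>1)
\]
extends meromorphically to $\C^r$. Its poles lie on hyperplanes $\sum_lq_ls_l=\beta$, where $q$ belongs to a finite subset of $\N^r\setminus\{0\}$ and $\beta\in\frac12\Z$, $\beta\le1$. For some $K$, the function $\prod_l(s_l-1)^K\cdot Z$ is holomorphic in the region where $\Re s_l>1/2$ for all $l$.
\end{theorem}
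\begin{proof}
Take any triangulation and put $W=\prod_lW_{c_l}$. Its support function is $h=\sum_lh_{c_l}$. By Proposition \ref{prop:tropical} and its proof, $h$ is additive over components and positive on $\cC\setminus\{0\}$. These are the properties used in Proposition \ref{prop:rays}, which therefore holds for $h$, a state now being a tuple $(\sigma_1,\dots,\sigma_r)$ of states of the $c_l$. On a cone where $h=\sum_la_{\sigma_l}$, we have $h_{c_l}=a_{\sigma_l}$ for every $l$.

Each $c_l$ has length at least one. As in \eqref{eq:G}, we get $\ell_{c_l}=\sum_jm_{lj}t_j+G_l(y)$, where $m_{lj}=i(\lambda_{v_j},c_l)$ and $G_l$ is holomorphic near $[0,1]^d$. So $Z$ is a linear combination of the integrals \eqref{eq:sector}, with $sG$ replaced by $\sum_ls_lG_l$ and $m_js$ by $\sum_lm_{lj}s_l$. The termwise integration in Proposition \ref{prop:poles} continues them to $\C^r$, with poles of bounded order on the hyperplanes $\sum_lm_{lj}s_l=\beta_j-\nu_j$.

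If such a hyperplane meets the region where all $\Re s_l>1/2$, then $\frac12\sum_lm_{lj}<\beta_j-\nu_j\le1$. Hence $\sum_lm_{lj}=1$ and $\beta_j-\nu_j=1$, so the hyperplane is $s_l=1$ for some $l$.
\end{proof}

\end{document}
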